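\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\bar{\mathbb Q}_\ell}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathrm R}
\newcommand{\HH}{\mathrm H}
\newcommand{\F}{\mathrm F}
\newcommand{\G}{\mathrm G}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PPP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\MT}{\mathrm{MT}}
\DeclareMathOperator{\loc}{loc}
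\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}

\title{A local Mellin transform for $\ell$-adic sheaves on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a local Mellin transform for $\ell$-adic sheaves on $\Gm$ over the algebraic closure of a finite field. It is an equivalence between the category of local monodromies (totally wild at $0$ and $\infty$, arbitrary elsewhere) and a category of graded representations of an explicit group, and it takes multiplicative convolution to tensor product. The local convolution functors of Katz and Rojas-Le\'on thus become the components of a single tensor product, and the formula for the local monodromy of a convolution becomes functorial, associative, commutative and valid without semisimplicity. We also prove Rojas-Le\'on's conjecture on the tame monodromy at $0$ and $\infty$, again without semisimplicity.
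\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraic closure of $\mathbb F_p$, let $\ell\neq p$ be a prime, and let $\mu$ be the multiplication of the torus $\Gm$ over $k$. The convolution
$$
K\ast_!L=\R\mu_!(K\boxtimes L)
$$
of two perverse $\QQ$-sheaves on $\Gm$ is the geometric form of the convolution of functions on the multiplicative group of a finite field. Up to Kummer sheaves it is again perverse, and we then denote it by $K\ast L$. Our subject is its local monodromy.

On the additive group this question is answered by Laumon's local Fourier transforms, which are equivalences of categories and turn local convolution into tensor product \cite[2.4, 2.7]{Lau87}. On the torus, Katz and Gabber treated smooth sheaves that are tame at $0$ and totally wild at $\infty$ \cite[Chapters 6, 7]{Kat88}. Rojas-Le\'on \cite[Theorems 4.1, 4.11, 5.1]{RL13} then defined bi-exact functors $\rho^{(s'')}_{(s,s')}$, by a recursion involving local Fourier transforms. For semisimple $K$ and $L$ they give the isomorphism class of the vanishing cycles of $K\ast L$ on $\Gm$, and of its wild monodromy at $0$ and $\infty$. He later computed them on representations induced from tame twists of Artin--Schreier characters, when $p$ is odd and prime to several integers attached to the data \cite{RL18}. For the tame monodromy at $0$ and $\infty$ he proved a product formula for pure sheaves, and conjectured it for semisimple ones \cite[Section 6]{RL13}; see \cite{Eba26} for a recent use of the pure case.

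In this article we construct the multiplicative counterpart of Laumon's functors, for every $p$ and all representations. More precisely, let $D$ be the quaternion division algebra over $\Qp$. The group $\mathrm{SL}_1(D)$ acts on $k((t))$ through the automorphisms of the one-dimensional formal group of height $2$. Let $C$ be the completed algebraic closure of $k((t))$, with maximal ideal $\mathfrak m$, and let $\Pi$ be the group of continuous automorphisms of $C$ that extend an element of $\mathrm{SL}_1(D)$:
$$
1\to\Gal(k((t))^{sep}/k((t)))\to\Pi\to\mathrm{SL}_1(D)\to1 .
$$
We define a central extension $\tilde\Pi$ of $\Pi$ by $\Qp$, and a tensor category $\MM$ of representations of $\tilde\Pi$ graded by $C^\times/(1+\mathfrak m)$. Let $\RR$ be the category of finite families of representations of the inertia groups of $\PP^1$, totally wild at $0$ and $\infty$, and let $\loc K\in\RR$ be the family of local monodromies of $K$. Our main result, Theorem \ref{main}, gives an equivalence of categories $\MT:\RR\to\MM$ and isomorphisms
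$$
\MT(\loc(K\ast L))\cong\MT(\loc K)\otimes\MT(\loc L)
$$
for all perverse $K$ and $L$, which make $\MT\circ\loc$ a tensor functor.

So the local convolution functors are the components of $\MT^{-1}(\MT(-)\otimes\MT(-))$. This has three concrete consequences. First, $\loc K$ determines the local monodromies of the symmetric and exterior convolution powers of $K$. Second, the irreducible constituents of the local monodromies of all the $K^{\ast n}$ have bounded Swan conductor. Third, the convolution of representations of slopes $\alpha<\beta$ at finite points has the single slope $\beta$; for $\alpha>0$, \cite{RL13} gives only its dimension and Swan conductor. The part of the monodromy that $\loc$ omits is settled by Theorem \ref{tame}, which proves the conjecture of \cite{RL13} and removes its semisimplicity hypothesis.

For $\DD$-modules in characteristic zero, local Mellin transforms with values in difference modules were constructed by Graham-Squire \cite{Gra16}, following Arinkin, and a stationary phase formula was proved by Garc\'{\i}a L\'opez \cite{Gar18}. These results are the model for ours. Our replacement for the kernel $x^s$ comes from the Fourier transform of Ansch\"utz and Le Bras \cite{ALB25} on the Banach--Colmez space of $\OO(1)$, which is the group of principal units. They proved that this transform is an equivalence, and computed the rank of the transform of a local system on the punctured space. What we add is its extension to the cosets of the principal units near $0$ and $\infty$, the equivalences of abelian categories, and the compatibility with convolution on $\Gm$.

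The article is organized as follows. Section 2 collects the results that we use. In Section 3 we define $\MT$ and prove an inversion formula. Sections 4 and 5 show that $\MT$ is an equivalence, at $0$ and $\infty$ and at finite points respectively. Section 6 contains the main theorem and its consequences. Section 7 deals with the tame part; it is independent of Sections 3 to 6 and uses no analytic geometry.

\section{Review of convolution on $\Gm$ and of Banach--Colmez spaces}

A perverse sheaf on $\Gm$ is \emph{negligible} if its simple constituents are Kummer objects $\LL_\chi[1]$, where $\chi$ is a continuous character, of any order, of the tame fundamental group. Let $\PPP$ be the quotient of the category of perverse sheaves by the negligible ones. If $K$ and $L$ are perverse, then ${}^p\mathcal H^i(K\ast_!L)$ is negligible for $i\ne0$, and so is the perverse cohomology of the cone of $K\ast_!L\to K\ast_\star L:=\R\mu_\star(K\boxtimes L)$. The product $K\ast L={}^p\mathcal H^0(K\ast_!L)$ makes $\PPP$ a Tannakian category. Its unit is $\delta_1$, the dual $K^\vee$ is the pull-back of the Verdier dual by the inversion $\iota$, and the dimension of $K$ is $\chi(\Gm,K)$ \cite[3.6, 3.7]{GL96}, \cite[Chapters 2, 3]{Kat12}.

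For $s\in k^\times$ let $\RR_s$ be the category of continuous finite dimensional $\QQ$-representations of the inertia group $I_s$. For $s=0,\infty$ let $\RR_s$ be the category of the totally wild ones, and put $\RR=\bigoplus_{s\in\PP^1(k)}\RR_s$. For a constructible complex $K$, let $\loc^iK\in\RR$ consist of the wild parts of $\mathcal H^{i-1}(K)$ at $0$ and $\infty$ and of the vanishing cycles $\R^{i-1}\Phi_s(K)$ for $s\in k^\times$. If $K$ is perverse then $\loc^iK=0$ for $i\ne0$, and we write $\loc^0K=\loc K=(K_{(s)})_s$. This defines an exact functor $\loc:\PPP\to\RR$, which on semisimple objects is the local monodromy considered in \cite{RL13}.

Every $V\in\RR_s$ is of the form $\loc K_V$. Indeed, by \cite[1.5.6]{Kat86} it extends to a sheaf on $\PP^1-\{s,s'\}$ which is smooth, and tame at $s'$, where we choose $s'\in\{0,\infty\}$ different from $s$. We extend this sheaf by zero, restrict it to $\Gm$ and shift it by $1$.

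\medskip

We will work with small v-stacks on perfectoid spaces over $k$ \cite{Sch17}. Let $E$ be a finite extension of $\mathbb Q_\ell$ with uniformizer $\lambda$, and let $\OO'$ be the ring of integers of $E(\mu_{p^\infty})$. Put $\Lambda=\OO'/\lambda^n$ and $\mathbb F=\OO'/\lambda$, and fix a character $\psi:\Qp\to\mu_{p^\infty}$ with kernel $\mathbb Z_p$. We write $\DD(Y)$ for the bounded below \'etale derived category of $\Lambda$-modules on $Y$; for $Y=\Spd k$ it is $\mathrm D^+(\Lambda)$ \cite[V.1.1]{FS21}. Tate twists are omitted. The functors $\R f_!$ satisfy base change and the projection formula \cite[\S22]{Sch17}. On rigid spaces they are those of \cite{Hub96}, and they are compatible with the algebraic ones \cite[\S27]{Sch17}. We write $\int_u$ for $\R f_!$ when $f$ forgets a variable $u$, and $K(xu)$ for the pull-back of $K$ by $(x,u)\mapsto xu$.

Let $\TT$ be the v-sheaf $(R,R^+)\mapsto R^\times$, and $U=1+R^{\circ\circ}$ its open subgroup of principal units. Complexes on $\Gm$ pull back to $\TT$. For $s\in\PP^1(k)$ let $Y_s\subset\TT$ be the $U$-stable open subsheaf where the local parameter $y=x-s$ (or $y=1/x$ if $s=\infty$) is topologically nilpotent. If $s=0,\infty$ then $Y_s=\Spd k((y))$, and $\DD(Y_s)$ is the bounded below derived category of smooth $\Lambda[I_s]$-modules. If $s\in k^\times$ then $Y_s=sU=\Spd k[[y]]$, and we view a smooth $\Lambda[I_s]$-module as a sheaf on $Y_s$ by extending it by zero.

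We need the following facts about the Fargues--Fontaine curve of $\Qp$ \cite[II.2.2, II.2.5, Example II.3.12]{FS21}. The group $U$ is the sheaf of sections of $\OO(1)$. Let $U^\vee$ be the sheaf of extensions
$$
\xi:\quad0\to\OO\to\mathcal E_\xi\to\OO(1)\to0 .
$$
Both $U$ and $U^\vee$ are partially proper, representable in locally spatial diamonds and cohomologically smooth over $\Spd k$. Taking sections gives an extension of sheaves of $\Qp$-vector spaces over $U^\vee$,
$$
0\to\Qp\to B\xrightarrow{\ \pi\ }U\times U^\vee\to0 .
$$
Over a geometric point $\xi\neq0$ one has $\mathcal E_\xi\cong\OO(1/2)$, and $B_\xi$ is a perfectoid open disc. The open subsheaf $\Xi=U^\vee-\{0\}$ is $\Spd k((t))/\mathrm{SL}_1(D)$. Hence we have a point
$$
\xi_C:\Spa C\to\Xi ,
$$
which is a torsor under the profinite group $\Pi$ of the introduction. We write $B_C\to U_C$ for the fibre of $\pi$ at $\xi_C$; the group $\Pi$ acts on it semilinearly.

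Let $\LL=\LL(u,\xi)$ be the local system on $U\times U^\vee$ attached to the torsor $B$ and to $\psi$, so that translation by $z\in\Qp$ acts on it by $\psi(z)$. It is multiplicative in each variable. We abbreviate $\LL(u,\xi_C)$ to $\LL(u)$. The following orthogonality relations are due to Ansch\"utz and Le Bras \cite{ALB25}; we include a proof for convenience.

\begin{lem}\label{orth}
We have $\int_u\LL\cong\delta_0[-2]$ on $U^\vee$ and $\int_\xi\LL\cong\delta_1[-2]$ on $U$.
\end{lem}

\begin{proof}
Fix a geometric point $\xi\ne0$ or $u\ne1$, and let $G$ be the group over which we integrate. The restriction of $B$ to $G$ is connected. In the first case it is a disc. In the second it classifies the extensions of $\OO(1)/u\OO$ by $\OO$, so it is the diamond of an affine line over an untilt.

Let $H=\HH^i_c(G,\LL)$. By multiplicativity and base change, $H\otimes\LL$ is isomorphic to the constant sheaf $H$ on $G$. Its sections are locally constant $H$-valued functions on the torsor that transform by $\psi^{-1}$. They vanish by connectedness, so $H=0$.

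Both complexes are therefore supported at the origin. Their stalks there are both equal to $\int_u\int_\xi\LL$, and the first one is $\int_u\Lambda=\Lambda[-2]$.
\end{proof}

\section{The local Mellin transform}

Let $v$ be the valuation of $C$ with $v(t)=1$, and put
$$
A=\{a\in C^\times\ :\ a^m\in t^{\mathbb Z}\text{ for some }m\geq1\}.
$$
This group is an extension of $\mathbb Q$ by $k^\times$, and $C^\times=A\times U(C)$. It is the disjoint union of the sets $A_s=A\cap Y_s(C)$. Thus $A_0=\{v>0\}$, $A_\infty=\{v<0\}$, and $A_s=\{s\}$ otherwise. Since $U(C)$ is uniquely divisible, every $\sigma\in\Pi$ satisfies
$$
\sigma(a)=\bar\sigma(a)\,u_\sigma^{v(a)}\qquad(a\in A)
$$
for a unique automorphism $\bar\sigma$ of $A$ and a unique $u_\sigma\in U(C)$. The group $\mathrm{SL}_1(D)$ acts on the tangent line of the formal group through $\mu_{p+1}$, with pro-$p$ kernel. So $\bar\sigma(t)\in\mu_{p+1}t$ and $u_\sigma\in1+tk[[t]]$, and $\Pi$ acts on $A$ with finite orbits. Define
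$$
\tilde\Pi=\{(b,\sigma)\in B_C(C)\rtimes\Pi\ :\ \pi(b)=u_\sigma\}.
$$
This is a subgroup, because $u_{\sigma\tau}=u_\sigma\sigma(u_\tau)$, and it is a central extension of $\Pi$ by $\Qp$. It has a continuous section, since $\Qp$-torsors on the strictly totally disconnected space $\Pi\times\Spa C$ are trivial. The resulting cocycle is bounded, so we may fix a compact open subgroup $\Pi_0\subset\tilde\Pi$ with $\tilde\Pi=\Qp\cdot\Pi_0$.

Let $\MM$ be the category of finite dimensional graded $\QQ$-vector spaces $M=\bigoplus_{a\in A}M_a$ with a continuous action of $\tilde\Pi$ such that
\begin{equation}\label{defM}
(b,\sigma)M_a=M_{\bar\sigma(a)},\qquad z\in\Qp\text{ acts on }M_a\text{ by }\psi(v(a)z).
\end{equation}
As usual, continuity includes that the action of $\Pi_0$ is defined over a finite extension of $\mathbb Q_\ell$. We give $\MM$ the ordinary tensor product of graded representations. Let $\MM_\Lambda$ be the category of graded $\Lambda$-modules, not necessarily finitely generated, with a smooth action satisfying \eqref{defM}.

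Consider the open subgroup $\TT^\circ=\coprod_{a\in A}aU_C$ of $\TT_C$. The map $(a,w)\mapsto a\pi(w)$ makes $A\times B_C$ an extension of $\TT^\circ$ by $\Qp$, which extends $\LL$ to a multiplicative local system on $\TT^\circ$. The group $\tilde\Pi$ acts on this extension by the semilinear group automorphisms
\begin{equation}\label{action}
(b,\sigma)\cdot(a,w)=(\bar\sigma(a),\ \sigma(w)+v(a)b),
\end{equation}
which lift the action of $\Pi$ on $\TT^\circ$. For $K\in\DD(\TT)$ put
$$
\omega(K)=\R\Gamma_c(\TT^\circ,K\otimes\LL)=\bigoplus_{a\in A}\omega_a(K),\qquad\omega_a(K)=\R\Gamma_c(U_C,K(au)\otimes\LL(u)).
$$
The group $\tilde\Pi$ acts on the cohomology of $\omega(K)$ by transport of structure. For $a\in A_s$, the complex $\omega_a(K)$ only involves the restriction of $K$ to $Y_s$. The \emph{local Mellin transform} of a smooth $\Lambda[I_s]$-module $V$ is
$$
\MT(V)=\bigoplus_{a\in A_s}\HH^1_c(U_C,V(au)\otimes\LL(u)).
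$$

To invert this functor we let the coset $aU$ and the point $\xi$ vary. Let $B$ act on $\TT\times U^\vee$ through $\pi$, and let
$$
h:\TT\times U^\vee\to\XX=[(\TT\times U^\vee)/B]
$$
be the quotient. A point of $\XX$ is a point $\xi$ of $U^\vee$, together with a $B_\xi$-torsor $P$ and an equivariant map $P\to\TT$. Its automorphism group is $\Qp$. Let $\YY\subset\TT\times\XX$ be the open substack where $x\in\TT$ lies in the image of $P$, with its projections
$$
g:\YY\to\XX,\qquad q:\YY\to\TT\times U^\vee .
$$
Then $g$ is a $U$-torsor. The fibre $P_x$ is a $\Qp$-torsor, and it identifies $\YY$ with $\TT\times U^\vee\times[\ast/\Qp]$. Let $\NN$ be the local system on $\YY$ attached to this torsor and to $\psi$.

For a $U$-stable open $Y\subseteq\TT$, let $\XX_Y$ be the image of $Y\times U^\vee$. Let $\DD_\psi(\XX_Y)\subset\DD(\XX_Y)$ consist of the complexes on whose cohomology sheaves $\Qp$ acts by $\psi$. Define $\F:\DD(Y)\to\DD_\psi(\XX_Y)$, and a functor $\G$ in the other direction, by
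$$
\F K=\R g_!(K(x)\otimes\NN),\qquad\G M=\int_\xi h^\star M .
$$
Base change along $h$ gives
\begin{equation}\label{hF}
(h^\star\F K)(x,\xi)=\int_uK(xu)\otimes\LL(u,\xi).
\end{equation}
In particular $\omega_a(K)$ is the stalk of $\F K$ at $h(a,\xi_C)$, which is the torsor $P_a=\{a\}\times B_C$.

\begin{prop}\label{inversion}
The functor $\F:\DD(Y)\to\DD_\psi(\XX_Y)$ is an equivalence, with quasi-inverse $\G[2]$.
\end{prop}

\begin{proof}
If we integrate \eqref{hF} over $\xi$ and apply Lemma \ref{orth}, we get $\G\F K\cong K[-2]$.

The group $\Qp$ is an increasing union of pro-$p$ groups, and $p$ is invertible in $\Lambda$. So $\R q_\star q^\star=\mathrm{id}$, and $q^\star$ is an equivalence onto the complexes on whose cohomology sheaves $\Qp$ acts trivially. For $M\in\DD_\psi(\XX_Y)$ this applies to $g^\star M\otimes\NN^{-1}$, whose restriction to the trivial section of $q$ is $h^\star M$. We obtain a natural isomorphism
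\begin{equation}\label{equiv}
g^\star M\cong q^\star h^\star M\otimes\NN .
\end{equation}
Its pull-back along $h$ reads $(h^\star M)(x,\eta)\cong(h^\star M)(xu,\eta)\otimes\LL(u,\eta)$.

By base change $\F\G M=\int_\eta Q$, where $Q$ is the direct image with compact supports of $(h^\star M)(x,\eta)\otimes\NN$ under $g\times\mathrm{id}_{U^\vee}$. The pull-back of $Q$ along $h\times\mathrm{id}$ is
$$
\int_u(h^\star M)(xu,\eta)\otimes\LL(u,\xi)\cong(h^\star M)(x,\eta)\otimes\int_u\LL(u,\xi-\eta).
$$
By Lemma \ref{orth}, $Q$ is supported on the closed substack $\eta=\xi$, which is a copy of $\XX_Y$. By \eqref{equiv}, its restriction there is $\R g_!g^\star M=M\otimes\R g_!\Lambda$. Finally $\R g_!\Lambda\cong\Lambda[-2]$: the fibres of $g$ are open discs, and the inclusion $\YY\subset\TT\times\XX$ identifies $\R^2g_!\Lambda$ with the constant sheaf $\HH^2_c(\Gm,\Lambda)$.
\end{proof}

The part of $\XX$ above $\Xi$ is the quotient of $\TT_C$ by $B_C$ and $\Pi$. Let $\XX^\circ$ be its open substack defined by $\TT^\circ$.

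\begin{lem}\label{stalks}
Taking the stalks at the points $P_a$ is an equivalence from the \'etale sheaves on $\XX^\circ$ on which $\Qp$ acts by $\psi$ to $\MM_\Lambda$. It takes the restriction of $\mathcal H^i(\F K)$ to $\HH^i\omega(K)$.
\end{lem}

\begin{proof}
Since $B_C$ acts transitively on each $aU_C$, the stack $\XX^\circ$ is the disjoint union of the $[\Spa C/W_a]$, where $a$ runs over representatives of the orbits of $\Pi$ in $A$ and
$$
W_a=\{(b,\sigma)\ :\ \bar\sigma(a)=a,\ \pi(b)=u_\sigma^{v(a)}\}
$$
is the group of semilinear automorphisms $w\mapsto\sigma(w)+b$ of $P_a$. By descent, \'etale sheaves on $[\Spa C/W_a]$ are smooth $W_a$-modules.

Let $\tilde\Pi_a$ be the stabilizer of $a$ in $\tilde\Pi$, and consider the map $\tilde\Pi_a\to W_a$ given by $(b,\sigma)\mapsto(v(a)b,\sigma)$. If $v(a)\ne0$ it is an isomorphism, and it multiplies $\Qp$ by $v(a)$. If $v(a)=0$ then $W_a=\Qp\times\Pi$, and the map identifies $\tilde\Pi/\Qp$ with the second factor. In both cases the $W_a$-modules on which $\Qp$ acts by $\psi$ are the $\tilde\Pi_a$-modules on which it acts by $\psi(v(a)\,\cdot)$. By induction to $\tilde\Pi$, these are the objects of $\MM_\Lambda$ graded by the orbit of $a$. The last assertion follows from \eqref{action} and \eqref{hF}.
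\end{proof}

For $r\in|C^\times|$ with $r<1$, let $U_r$ be the disc $|u-1|\leq r$. These discs are quasi-compact open subgroups of $U_C$, and $\HH^i_c(U_C,-)=\varinjlim_r\HH^i_c(U_r,-)$.

\begin{lem}\label{discs}
Let $V$ be a finite dimensional smooth $\mathbb F[I_s]$-module. Let $x$ be any point of $Y_s(C)$ if $s=0,\infty$, and $x=s$ otherwise. For $r$ close to $1$, independently of $x$, the group $\HH^i_c(U_r,V(xu)\otimes\LL(u))$ vanishes for $i\ne1$, and for $i=1$ it injects into $\HH^1_c(U_C,V(xu)\otimes\LL(u))$.
\end{lem}

\begin{proof}
Let $m$ be the order of the image of $I_s$ in $\mathrm{GL}(V)$. Since $B_C$ is connected and $\psi^m$ is non-trivial modulo $\lambda$, the local system $\LL^{\otimes m}\otimes\mathbb F$ is non-trivial on $U_C$. So it is non-trivial on $U_r$, and on $U_r-\{1\}$, for $r$ close to $1$.

Let $Z=U_r$ if $s=0,\infty$, and $Z=U_r-\{1\}$ otherwise. Our groups are those of a local system on the connected non-proper curve $Z$, so $\HH^0_c=0$. If $\HH^2_c\neq0$, Poincar\'e duality \cite[7.5]{Hub96} embeds $\LL\otimes\mathbb F$ in the dual of $V(xu)$ on $Z$. Its $m$-th power would then be trivial, which is false.

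The kernel of the map on $\HH^1_c$ is a quotient of the group of sections with compact support on $U_C-U_r$. Such a section vanishes on the annulus $r<|u-1|<1$, which is connected, not quasi-compact, and dense in $U_C-U_r$. So it is zero.
\end{proof}

By d\'evissage and passage to filtered colimits, $\omega_a(V)$ is concentrated in degree $1$ for every smooth $\Lambda[I_s]$-module $V$. So $\MT$ is an exact functor to $\MM_\Lambda$, and a bounded below complex $K$ of such modules satisfies
\begin{equation}\label{texact}
\bigoplus_{a\in A_s}\HH^{i+1}\omega_a(K)=\MT(\mathcal H^iK).
\end{equation}

\section{The local Mellin transform at zero and infinity}

In this section $s$ is $0$ or $\infty$, and $Y=Y_s$.

\begin{thm}\label{infinity}
The functor $\MT$ is an equivalence from the totally wild smooth $\Lambda[I_s]$-modules to the objects of $\MM_\Lambda$ graded by $A_s$. Moreover, for every $K\in\DD(Y)$ the complex $(h^\star\F K)(x,\xi_C)$ on $Y_C$ vanishes outside $\TT^\circ$.
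\end{thm}

The main step is to find the kernel of $\MT$.

\begin{lem}\label{kernel}
Let $V$ be a smooth $\Lambda[I_s]$-module. If $V$ is tame, then $\F V$ vanishes above $\Xi$. Conversely, if $\MT(V)=0$ then $V$ is tame.
\end{lem}

\begin{proof}
The group $U$ is uniquely divisible, so its action on $Y$ lifts to the Kummer covers of $Y$. If $V$ is tame, it follows that $V(xu)\cong V(x)$. The first assertion is then a consequence of \eqref{hF} and Lemma \ref{orth}.

Suppose now that $\MT(V)=0$. Since $\MT$ is exact and wild inertia acts semisimply, we may assume that $V$ is irreducible, hence finite dimensional over $\mathbb F$. Every $x\in Y(C)$ lies in a coset $aU(C)$ with $a\in A_s$. Translating the variable $u$, we see that $\R\Gamma_c(U_C,V(xu)\otimes\LL(u))=0$.

The projection $f_r:Y_C\times U_r\to Y_C$ is smooth, separated and quasi-compact. So the sheaves $\R^if_{r!}(V(xu)\otimes\LL(u))$ are constructible \cite[Theorem 6.2.2]{Hub96}. For $r$ close to $1$ their stalks at all classical points vanish, by Lemma \ref{discs}. A non-empty constructible subset of a rigid space contains a classical point \cite[\S4]{Hub93}, so these sheaves are zero. Letting $r$ tend to $1$, we find that $h^\star\F V$ is supported on $\xi=0$. Proposition \ref{inversion} now gives
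$$
V(x)[-2]\cong(h^\star\F V)(x,0)=\int_uV(xu).
$$
The right hand side is constant on each disc $aU_C$, and therefore so is $V$.

Let $k((z))/k((y))$ be the Galois extension cut out by $V$, and write its degree as $m=m'p^e$ with $p\nmid m'$. Then $y\in cz^m(1+zk[[z]])$ for some $c\in k^\times$. The inverse image of a disc $\{y\in aU_C\}$ in the corresponding cover of $Y_C$ is thus the union of the discs $\{z\in bU_C\}$ with $b\in A$ and $cb^m=a$. There are $m'$ of them. The stabilizer of one of them has order $p^e$, so it is the wild inertia subgroup. It acts trivially on $V$, because $V$ is constant on the disc. Hence $V$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinity}]
Wild inertia is a pro-$p$ group, so $\DD(Y)$ is the orthogonal sum of the categories $\DD^t$ and $\DD^w$ of complexes with tame and with totally wild cohomology. Let $j:\XX^\circ\cap\XX_Y\to\XX_Y$ be the inclusion. By \eqref{texact} and Lemma \ref{kernel}, we have $j^\star\F K=0$ if and only if $K\in\DD^t$.

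So the equivalence $\F$ takes $\DD^t$ onto the kernel of $j^\star$ in $\DD_\psi(\XX_Y)$. It therefore takes $\DD^w$ onto the left orthogonal of this kernel, which is the image of $j_!$. It follows that $j^\star\F[1]:\DD^w\to\DD_\psi(\XX^\circ\cap\XX_Y)$ is an equivalence. By \eqref{texact} it is t-exact, so it induces an equivalence of the hearts, and by Lemma \ref{stalks} this equivalence is $\MT$.

The last assertion holds for $K\in\DD^w$ because $\F K$ is in the image of $j_!$, and for $K\in\DD^t$ by Lemma \ref{kernel}.
\end{proof}

\section{The local Mellin transform at finite points}

For $s\in k^\times$, an object of $\MM_\Lambda$ graded by $A_s=\{s\}$ is simply a smooth $\Lambda[\Pi]$-module.

\begin{thm}\label{finite}
For $s\in k^\times$, the functor $\MT$ is an equivalence from the smooth $\Lambda[I_s]$-modules to the smooth $\Lambda[\Pi]$-modules.
\end{thm}

After a translation we may assume that $s=1$. Let $j:U-\{1\}\to U$ and $j':\Xi\to U^\vee$ be the inclusions. The following lemma is a special case of results in \cite[V.4]{FS21}.

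\begin{lem}\label{local}
For $K\in\DD(U)$, the complex $\R\Gamma(U,K)$ is the stalk of $K$ at $1$.
\end{lem}

\begin{proof}
We must show that $\R\Gamma(U,j_!V)=0$ for a smooth module $V$. This complex does not change when we pass to $U_C$ \cite[Theorem 19.5]{Sch17}, so it suffices to show that $\R\Gamma(U_r,j_!V)=0$ for all $r$. Since $U_r$ is quasi-compact, we may assume that $V$ is finitely generated. It then has a right resolution by modules induced from trivial modules of an open subgroup. For such a module we are computing the cohomology of a closed disc, finite over $U_r$, with values in a constant sheaf extended by zero across the centre. This cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Lemma \ref{orth}, the functor $K\mapsto\widehat K=\int_uK(u)\otimes\LL$ is an equivalence $\DD(U)\to\DD(U^\vee)$, whose inverse has kernel $\LL^{-1}[2]$. It takes $\Lambda$ to $\delta_0[-2]$. By Lemma \ref{local}, the right orthogonal of the shifts of $\Lambda$ is the image of $j_!$. The right orthogonal of the shifts of $\delta_0$ is the image of $\R j'_\star$. So
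$$
K\mapsto j'^\star\widehat{j_!K}[1]
$$
is an equivalence $\DD(U-\{1\})\to\DD(\Xi)$. It is t-exact by \eqref{texact}, and on the hearts it is $\MT$.
\end{proof}

\section{Local monodromy of a convolution}

We can now state the main theorem. The passage from $\Lambda$ to $\QQ$ in the definition of $\MT$ is part of its proof.

\begin{thm}\label{main}
The local Mellin transform is an equivalence of categories $\MT:\RR\to\MM$, and it takes $\RR_s$ onto the objects graded by $A_s$. For all $K,L\in\PPP$ there is an isomorphism
$$
\MT(\loc K)\otimes\MT(\loc L)\cong\MT(\loc(K\ast L)).
$$
It is functorial in $K$ and $L$, and compatible with the unit, associativity and commutativity constraints.
\end{thm}

In the next two propositions, $K$ and $L$ are bounded constructible complexes of $\Lambda$-modules of finite Tor-dimension on $\Gm$. The first one is a principle of stationary phase.

\begin{prop}\label{phase}
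There are natural isomorphisms $\HH^i\omega(K)\cong\MT(\loc^iK)$ in $\MM_\Lambda$. The complex $(h^\star\F K)(x,\xi_C)$ on $\TT_C$ vanishes outside $\TT^\circ$.
\end{prop}

\begin{proof}
For the degrees in $A_0$ and $A_\infty$, the isomorphism is given by \eqref{texact} and Lemma \ref{kernel}. Let $s\in k^\times$. On $\Spec k[[x-s]]$ the constant complex $K_s$ maps to $K$, and the cone is the extension by zero of the complex $\R\Phi_s(K)$ on the generic point. We pull this triangle back to $Y_s$. Since $\omega_s$ kills constant complexes by Lemma \ref{orth}, we conclude again by \eqref{texact}.

Now let $x\in\TT(C',C'^+)$ be a geometric point of $\TT_C$ outside $\TT^\circ$. If it lies in $Y_0$ or $Y_\infty$, Theorem \ref{infinity} applies. Otherwise $x$ is a unit of $\OO_{C'}$ whose residue class is transcendental over $k$. The map $u\mapsto xu$ then factors through the strictly henselian scheme $\Spec\OO_{C'}[[u-1]]$, which maps to the generic point of $\Gm$. So $K(xu)$ has constant cohomology sheaves, and the integral \eqref{hF} vanishes by Lemma \ref{orth}.
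\end{proof}

\begin{prop}\label{kunneth}
There is a natural isomorphism $\omega(K)\otimes^{\mathrm L}_\Lambda\omega(L)\cong\omega(K\ast_!L)$. It respects the gradings, the action of $\tilde\Pi$, and the unit, associativity and commutativity constraints.
\end{prop}

\begin{proof}
On $\TT^\circ\times\TT^\circ$ we have $\LL\boxtimes\LL=\mu^\star\LL$. By the K\"unneth and projection formulas,
\begin{align*}
\omega(K)\otimes^{\mathrm L}_\Lambda\omega(L)&=\R\Gamma_c(\TT^\circ\times\TT^\circ,(K\boxtimes L)\otimes\mu^\star\LL),\\
\omega(K\ast_!L)&=\R\Gamma_c(\mu^{-1}(\TT^\circ),(K\boxtimes L)\otimes\mu^\star\LL).
\end{align*}
Our map is induced by the open immersion $\TT^\circ\times\TT^\circ\subset\mu^{-1}(\TT^\circ)$, whose image is the locus where the first coordinate $x$ lies in $\TT^\circ$. The direct image with compact supports of the integrand under $x:\mu^{-1}(\TT^\circ)\to\TT_C$ is
$$
K(x)\otimes^{\mathrm L}_\Lambda\bigoplus_{a\in A}(h^\star\F L)(ax^{-1},\xi_C).
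$$
By Proposition \ref{phase} it vanishes outside $\TT^\circ$, so the map is an isomorphism.

The map is graded by construction. It is equivariant because \eqref{action} is an action by group automorphisms, and symmetric because $A\times B_C$ is commutative. For three factors, both composites are induced by the inclusion of $(\TT^\circ)^3$ in the locus where the product of the coordinates lies in $\TT^\circ$. Finally $\omega(\delta_1)=\Lambda$, and for $K=\delta_1$ the map is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Passage to the limit.} Let $\widehat E$ be the completion of $E(\mu_{p^\infty})$, and let $\Omega$ be the union of the fields $\widehat E$. It is an algebraically closed extension of $\QQ$. Define $\RR_\Omega$ and $\MM_\Omega$ using continuous representations over the fields $\widehat E$. All of these have stable lattices.

The equivalences of Theorems \ref{infinity} and \ref{finite} are exact, linear and compatible with change of $\Lambda$. They preserve objects of finite length, which on both sides are the objects that are finitely generated over $\Lambda$. They also preserve freeness, which means that $\ker\lambda=\operatorname{im}\lambda^{n-1}$. Taking the limit over $n$ and inverting $\ell$, we get an equivalence $\MT:\RR_\Omega\to\MM_\Omega$.

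If $K$ has coefficients in $\OO_E$, the complexes $\omega(K\otimes^{\mathrm L}\Lambda)$ are compatible with reduction, and have finitely generated cohomology by Proposition \ref{phase}. So they form a compatible system of perfect complexes, and Propositions \ref{phase} and \ref{kunneth} pass to the limit. After inverting $\ell$ we have $\loc^iK=\loc{}^p\mathcal H^i(K)$. This proves the theorem after extension of scalars to $\Omega$.

\emph{Descent to $\QQ$.} Let $V$ be a lattice in an object of $\RR_\Omega$, and let $a\in A$. Since $\HH^1\omega_a(V/\lambda)$ is finite dimensional, Lemma \ref{discs} shows that $\omega_a(V/\lambda)$ can be computed on $aU_r$ for all $r$ close to $1$. By d\'evissage the same $r$ works for every $V/\lambda^n$. This also holds for tame and for constant sheaves, where both cohomologies vanish. By the proof of Proposition \ref{phase}, it then holds for complexes on $\Gm$.

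Let $X$ be the union of the discs $aU_r$, for $a$ in a finite $\Pi$-stable subset of $A$. For $r$ close to $1$ it is $\Pi$-stable, since $u_\sigma\in1+tk[[t]]$. As $X$ is quasi-compact and $\Pi_0$ is compact, the $\mu_{p^\infty}$-torsor that defines $\LL|_X$ has a $\Pi_0$-equivariant reduction to a finite subgroup. Any two such reductions are contained in a third. So $\LL|_X$, with its $\Pi_0$-action, is defined over $\OO_E$ for large $E$.

For $V\in\RR$, computing on $X$ with coefficients in $\OO_E$ thus gives a functorial $\QQ$-structure $\MT(V)\in\MM$ on $\MT(V\otimes\Omega)$, which does not change when $X$ and $E$ grow. The isomorphism of Proposition \ref{phase} respects these structures. So does that of Proposition \ref{kunneth}, because it is induced by the inclusions $aU_r\times bU_r\subset\mu^{-1}(abU_r)$. The functor $\MT:\RR\to\MM$ is fully faithful, since $\Hom$ commutes with extension of scalars.

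\emph{Essential surjectivity.} Let $M\in\MM$ be graded by $A_s$, and write $M\otimes\Omega=\MT(V)$ with $V\in\RR_\Omega$. Choose a lattice in $V$, and an $X$ on which the transform of its reduction $\bar V$ can be computed. Take $E$ so large that $V$ is defined over $\widehat E$, and that $\bar V$, the graded $\Pi_0$-module $M$ and the equivariant sheaf $\LL|_X$ are defined over $\OO_E/\lambda$, $E$ and $\OO_E$ respectively.

Let $\gamma\in\Gal(E(\mu_{p^\infty})/E)$. The conjugate ${}^\gamma V$ also has reduction $\bar V$, so its transform can be computed on $X$. Hence $\MT({}^\gamma V)\cong{}^\gamma\MT(V)\cong\MT(V)$ as graded $\Pi_0$-modules. By \eqref{defM} the composite is an isomorphism in $\MM_\Omega$, so ${}^\gamma V\cong V$. The characteristic polynomials of $V$ therefore have coefficients in $E$.

Wild inertia acts on $V$ through a finite group, and the tame quotient is procyclic. So $V$ is a sum of tensor products of a representation with finite image, a tame character and a unipotent Jordan block. The eigenvalues are algebraic over $E$, so the characters take values in $\QQ$, and $V=V_0\otimes\Omega$ with $V_0\in\RR$. Then $\MT(V_0)$ and $M$ are isomorphic over $\Omega$, and hence over $\QQ$.
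\end{proof}

For $V,W\in\RR$ put
$$
V\circledast W=\MT^{-1}(\MT(V)\otimes\MT(W)).
$$
For $V\in\RR_s$ and $W\in\RR_{s'}$, let $\rho^{(s'')}_{(s,s')}(V,W)$ be the component of $V\circledast W$ in $\RR_{s''}$. It vanishes unless $A_sA_{s'}$ meets $A_{s''}$, that is, unless $(s,s',s'')$ lies in the closure of the graph of $\mu$ in $(\PP^1)^3$. Theorem \ref{main} can be restated as follows.

\begin{cor}\label{tensor}
The category $(\RR,\circledast)$ is Tannakian, and $\loc:\PPP\to\RR$ is an exact tensor functor. In particular
$$
(K\ast L)_{(s'')}\cong\bigoplus_{s,s'}\rho^{(s'')}_{(s,s')}(K_{(s)},L_{(s')})
$$
functorially in $K,L\in\PPP$, and $\loc$ commutes with all Schur functors.
\end{cor}

An irreducible $V\in\RR$ is the local monodromy of a simple constituent of $K_V$. So on semisimple arguments our functors take the same values as those of \cite{RL13}.

\begin{cor}\label{dimension}
For $V\in\RR_s$, the dimension of $\MT(V)$ is $\Swan V$ if $s=0,\infty$, and $\dim V+\Swan V$ otherwise. There is a rational number $v_0>0$ with the following property: if $V\in\RR_0$ (resp.\ $V\in\RR_\infty$) has the single slope $\alpha$, then $\MT(V)$ lives in the degrees $a$ with $v(a)=v_0/\alpha$ (resp.\ $v(a)=-v_0/\alpha$).
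\end{cor}

\begin{proof}
Tensor functors preserve dimensions, so $\dim\MT(V)=\chi(\Gm,K_V)$. The Grothendieck--Ogg--Shafarevich formula gives the first assertion.

Let $V\in\RR_\infty$ be irreducible of slope $m/n$. Then $\MT(V)$ is simple, so its degrees have a single valuation $v(V)$. Let $L$ be the Artin--Schreier sheaf shifted by $1$, and put $v_0=-v(\loc L)$. Inverse slopes at infinity add under convolution of smooth sheaves that are tame at $0$ and totally wild at $\infty$ \cite[Proposition 3.1]{RL13}. So $K_V^{\ast m}$ has the single slope $1/n$. Convolution with $L^\vee$ is the inverse Fourier transform followed by $\iota^\star$. By Laumon's theory, applying it $n$ times produces the slopes $1/(n-1),\ldots,1$, and finally an object that is tame at $0$ and $\infty$ \cite[Theorem 2.1, Lemma 4.2]{RL13}. Hence $m\,v(V)+nv_0=0$. The case of $\RR_0$ follows by taking duals.
\end{proof}

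\begin{cor}\label{bounded}
For $V\in\RR$, the simple objects $Z$ of the Tannakian subcategory generated by $V$ have bounded $\dim\MT(Z)$. In particular, for $K\in\PPP$, the irreducible constituents of $\loc(K^{\ast n})$ have Swan conductor bounded independently of $n$, and those at finite points also have bounded dimension.
\end{cor}

\begin{proof}
Sending $\sigma$ to $a\mapsto\bar\sigma(a)/a$ defines a homomorphism from $\Pi$ to the procyclic group $\Hom(\mathbb Q/(p+1)\mathbb Z,k^\times)$. Its kernel is an extension of a pro-$p$ subgroup of $\mathrm{SL}_1(D)$ by the wild inertia group of $k((t))$. So $\Pi$, and therefore $\Pi_0$, is an extension of a procyclic group by a pro-$p$ group.

Let $M=\MT(V)$. Let $\Delta\subset\mathrm{GL}(M)$ be the image of $\Hom(A,\QQ^\times)$, acting through the grading. It contains the image of $\Qp$ and is normalized by $\Pi_0$. Let $H$ be the group generated by $\Delta$ and the image of $\Pi_0$. The subobjects of a tensor construction on $M$ are exactly its $H$-stable subspaces.

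A pro-$p$ group has finite image in an $\ell$-adic representation. So the image of $\Pi_0$ has a procyclic subgroup of finite index, which we may shrink until it preserves every $M_a$. Together with $\Delta$ it generates an abelian subgroup of finite index in $H$. This index bounds the dimension of every finite dimensional irreducible representation of $H$.
\end{proof}

\begin{cor}\label{slopes}
Let $s,s'\in k^\times$, and let $V\in\RR_s$ and $W\in\RR_{s'}$ have single slopes $\alpha\leq\beta$. Then all slopes of $V\circledast W$ are at most $\beta$, and they are all equal to $\beta$ if $\alpha<\beta$.
\end{cor}

\begin{proof}
After a translation we may assume that $s=s'=1$. For $Z\in\RR_1$ put $\nu(Z)=\Swan Z/\dim\MT(Z)$. It is a weighted mean of the numbers $\theta/(1+\theta)$, where $\theta$ runs over the slopes of $Z$.

We first recall the computation of \cite[Proposition 5.10]{RL13}. Let $d=\dim V\dim W$ and $c=\Swan(V\otimes\iota^\star W)$. Then $c\leq d\beta$, with equality if $\alpha<\beta$. The stalks of $K_V\ast_!K_W$ at a general point and at $1$ have Euler characteristics $-d(\alpha+\beta+2)$ and $-(d+c)$. So $V\circledast W$ has dimension $d(\alpha+\beta+1)-c$. Its transform has dimension $d(\alpha+1)(\beta+1)$, so its Swan conductor is $d\alpha\beta+c$. Hence
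\begin{equation}\label{mean}
\nu(V\circledast W)\leq\nu(W),\quad\text{with equality if }\alpha<\beta .
\end{equation}

By Corollary \ref{bounded}, the simple objects of the Tannakian category generated by $V$ and $W$ have only finitely many slopes. Let $Z$ be one of maximal slope $\beta'$, and suppose that $\beta'>\beta$. Let $V'$ be $V$, $W$ or the dual of one of them; it has the single slope $\alpha$ or $\beta$. Then $\nu(Z\circledast V')=\nu(Z)$ by \eqref{mean}. By maximality, all constituents of $Z\circledast V'$ have slope $\beta'$. By induction the same holds for $Z\circledast Z'$, for every $Z'$ in the category. But the unit is a constituent of $Z\circledast Z^\vee$, and it has slope $0$. This contradiction shows that $\beta'\leq\beta$. The last assertion now follows from the equality in \eqref{mean}.
\end{proof}

\section{Tame local monodromy at zero and infinity}

The tame monodromy at $0$ and $\infty$ is not an invariant of a class in $\PPP$, so we must choose representatives. As in \cite[2.6]{Kat96}, we use perverse sheaves without Kummer subobjects or quotients. They are stable under middle convolution, where $K\ast_{mid}L$ is the image of $K\ast_!L\to K\ast_\star L$.

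Let $\chi$ be a character of the tame fundamental group. Following \cite[Section 6]{RL13}, put $P_{K,\chi}(T)=\sum_{i\in\mathbb Z}a_iT^i$. Here, for $i>0$, the coefficients $a_i$ and $a_{-i}$ count the unipotent Jordan blocks of size $i$ in the tame monodromy of $\LL_{\chi^{-1}}\otimes K$ at $\infty$ and at $0$ respectively. The coefficient $a_0$ is determined by $P_{K,\chi}(1)=\chi(\Gm,K)$.

\begin{thm}\label{tame}
Let $K$ and $L$ be perverse sheaves on $\Gm$ without Kummer subobjects or quotients. Then for every $\chi$ we have
$$
P_{K\ast_{mid}L,\chi}(T)=P_{K,\chi}(T)\,P_{L,\chi}(T).
$$
\end{thm}

Twisting by $\LL_\chi$ commutes with convolution, so we may assume that $\chi$ is trivial, and we write $P_K$. We will read $P_K$ off the relative position of two lattices in the completed Mellin transform of \cite{GL96}. These lattices are deformations of Deligne's fibre functor \cite[Chapter 30]{Kat12}. Unipotent twists already appear in Gabber's proof of a special case \cite[7.5]{Kat88}; see \cite{Her18} for related results on $\DD$-modules.

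Put $R=\QQ[[\epsilon]]$, and fix a topological generator $\gamma$ of the tame fundamental group. Let $\JJ_n$ be the tame sheaf of free $R/\epsilon^n$-modules of rank one on which $\gamma$ acts by $1+\epsilon$. Then $\mu^\star\JJ_n=\JJ_n\boxtimes\JJ_n$, where products of such sheaves are taken over $R/\epsilon^n$. For a complex $K$ put $K_n=K\otimes\JJ_n$. Let $j$ and $j'$ be the inclusions of $\Gm$ in $\AAA^1$ and in $\AAA'=\PP^1-\{0\}$. Consider the functors
\begin{gather*}
\Gamma_!=\R\Gamma_c(\Gm,-),\qquad\Gamma_\star=\R\Gamma(\Gm,-),\\
\Gamma_0=\R\Gamma_c(\AAA^1,\R j_\star-)=\R\Gamma(\AAA',j'_!-),
\end{gather*}
and the functor $\Gamma_\infty$ obtained by exchanging $0$ and $\infty$. They form a triangle
\begin{equation}\label{MV}
\Gamma_!\to\Gamma_0\oplus\Gamma_\infty\to\Gamma_\star\to .
\end{equation}
For each of them put $N_?(K)=\varprojlim_n\HH^0\Gamma_?(K_n)$. All inverse systems below consist of finite dimensional spaces, so taking limits is exact.

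\begin{lem}\label{lattices}
The four modules $N_?(K)$ have the same localization $N(K)=N_?(K)[1/\epsilon]$. If $K$ is perverse, $N_0(K)$ and $N_\infty(K)$ are free of rank $\chi(\Gm,K)$. Suppose moreover that $K$ has no Kummer subobjects or quotients, and choose a basis $(e_i)$ of $N_0(K)$ and integers $d_i$ such that $(\epsilon^{-d_i}e_i)$ is a basis of $N_\infty(K)$. Then $P_K(T)=\sum_iT^{d_i}$.
\end{lem}

\begin{proof}
Let $K$ be perverse. Artin's vanishing theorem, applied to the two descriptions of $\Gamma_0$, shows that $\Gamma_0$ is t-exact. So $\HH^0\Gamma_0(K_n)$ has dimension $n\,\chi(\Gm,K)$, and its reduction modulo $\epsilon^m$ is $\HH^0\Gamma_0(K_m)$ for $m\le n$. Hence $N_0(K)$ is free of rank $\chi(\Gm,K)$, and similarly for $N_\infty(K)$.

Let $V$ be the tame part of the monodromy of $K$ at $0$. The cone of $\Gamma_!(K_n)\to\Gamma_0(K_n)$ is computed by the endomorphism $(1+\epsilon)\gamma-1$ of $V\otimes R/\epsilon^n$, placed in degrees $-1$ and $0$. On $V\otimes R$ this endomorphism is injective. Its cokernel $Q_0$ is a sum of modules $R/\epsilon^e$, one for each unipotent Jordan block of $V$, where $e$ is the size of the block. At $\infty$ we get in the same way a torsion module $Q_\infty$. With \eqref{MV} this proves the first assertion for perverse sheaves, and the case of a complex follows by d\'evissage.

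Under the last hypothesis, $\HH^{-1}(\Gm,K)=\Hom(\QQ[1],K)$ vanishes, and dually so does $\HH^1_c(\Gm,K)$. The same then holds for every $K_n$. The second vanishing gives exact sequences
$$
0\to N_!\to N_0\to Q_0\to0,\qquad0\to N_!\to N_\infty\to Q_\infty\to0 .
$$
The first one, applied to $0\to K_n\xrightarrow{\epsilon}K_{n+1}\to K\to0$, shows that $N_\star$ is torsion free. So \eqref{MV} gives $N_!=N_0\cap N_\infty$ inside $N(K)$. Therefore
$$
Q_\infty\cong\bigoplus_{d_i>0}R/\epsilon^{d_i},\qquad Q_0\cong\bigoplus_{d_i<0}R/\epsilon^{-d_i},
$$
and the total number of indices $i$ is $\chi(\Gm,K)$.
\end{proof}

Since $\Gamma_0$ and $\Gamma_\infty$ are t-exact and kill negligible objects, the triple $(N,N_0,N_\infty)$ is the same for $K\ast_!L$, $K\ast_{mid}L$ and $K\ast_\star L$. We write $K\ast L$ for any of them.

\begin{lem}\label{product}
For perverse $K$ and $L$ there is an isomorphism $\kappa:N(K)\otimes N(L)\to N(K\ast L)$ that takes $N_s(K)\otimes_RN_s(L)$ onto $N_s(K\ast L)$ for both $s=0$ and $s=\infty$.
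\end{lem}

\begin{proof}
The external products on $\Gm^2$, with and without compact supports, give maps $N_!(K)\otimes N_!(L)\to N_!(K\ast_!L)$ and $N_\star(K)\otimes N_\star(L)\to N_\star(K\ast_\star L)$. They commute with forgetting supports, so they induce the same map $\kappa$.

Multiplication extends to $m:\AAA^1\times\AAA^1\to\AAA^1$, and $m^{-1}(\Gm)=\Gm^2$. By adjunction we get a map
$$
\R m_!(\R j_\star K_n\boxtimes\R j_\star L_n)\to\R j_\star((K\ast_!L)_n)
$$
which is the identity on $\Gm$. Applying $\R\Gamma_c(\AAA^1,-)$ and the K\"unneth formula, we obtain a map $N_0(K)\otimes N_0(L)\to N_0(K\ast_!L)$ compatible with the external product on $N_!$. So $\kappa(N_0(K)\otimes N_0(L))\subseteq N_0(K\ast L)$.

Multiplication also extends to $m':\AAA'\times\AAA'\to\AAA'$, and adjunction gives a map
$$
j'_!((K\ast_\star L)_n)\to\R m'_\star(j'_!K_n\boxtimes j'_!L_n)
$$
which is the identity on $\Gm$. We apply $\R\Gamma(\AAA',-)$ and the K\"unneth formula. Since $\Gamma_0(K_n)$ and $\Gamma_0(L_n)$ are free modules in degree $0$, we obtain a map $N_0(K\ast_\star L)\to N_0(K)\otimes N_0(L)$. Its composite with the external product to $N_\star(K\ast_\star L)$ is the natural map. This gives the opposite inclusion.

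The argument at $\infty$ is symmetric. In particular $\kappa$ is surjective, and it is bijective because both sides have dimension $\chi(\Gm,K)\chi(\Gm,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Choose bases $(e_i)$ for $K$ and $(e'_j)$ for $L$ as in Lemma \ref{lattices}, with exponents $d_i$ and $d'_j$. By Lemma \ref{product}, the elements $\kappa(e_i\otimes e'_j)$ form such a basis for $K\ast_{mid}L$, with exponents $d_i+d'_j$. So $P_{K\ast_{mid}L}=\sum_{i,j}T^{d_i+d'_j}=P_KP_L$.
\end{proof}

\begin{rem}
Theorems \ref{main} and \ref{tame} determine, from the corresponding data for $K$ and $L$, the whole monodromy of $K\ast_{mid}L$ at $0$ and $\infty$ and its vanishing cycles at every other point. At finite points one cannot replace the vanishing cycles by the generic stalk. Indeed, let $K$ and $L$ be non-isomorphic simple objects with isomorphic monodromy at every point of $\PP^1$; any non-rigid irreducible local system gives such a pair. The semisimple sheaves $K\ast_{mid}K^\vee$ and $L\ast_{mid}K^\vee$ then have the same rank and the same vanishing cycles. Only the first contains $\delta_1$, so the $I_1$-invariants of their generic stalks have different dimensions.
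\end{rem}

\begin{thebibliography}{ALB25}

\bibitem[ALB25]{ALB25} J. Ansch\"utz and A.-C. Le Bras, \emph{A Fourier transform for Banach--Colmez spaces}, J. Eur. Math. Soc. \textbf{27} (2025), 3651--3712.

\bibitem[Eba26]{Eba26} H. Ebadi, \emph{Cohomology of linearly constrained Kloosterman families: Newton polytopes, weights, and boundary monodromy}, arXiv:2610.03081.

\bibitem[FS21]{FS21} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Gar18]{Gar18} R. Garc\'{\i}a L\'opez, \emph{On the Mellin transform of a $\mathcal D$-module}, arXiv:1804.09776.

\bibitem[GL96]{GL96} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996), 501--606.

\bibitem[Gra16]{Gra16} A. Graham-Squire, \emph{Calculation of local formal Mellin transforms}, arXiv:1601.01223.

\bibitem[Her18]{Her18} M. Herrad\'on Cueto, \emph{The local information of difference equations}, arXiv:1803.08611.

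\bibitem[Hub93]{Hub93} R. Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.

\bibitem[Hub96]{Hub96} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[Kat86]{Kat86} N. M. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier \textbf{36} (1986), no.~4, 69--106.

\bibitem[Kat88]{Kat88} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Annals of Mathematics Studies 116, Princeton University Press, 1988.

\bibitem[Kat96]{Kat96} N. M. Katz, \emph{Rigid local systems}, Annals of Mathematics Studies 139, Princeton University Press, 1996.

\bibitem[Kat12]{Kat12} N. M. Katz, \emph{Convolution and equidistribution: Sato--Tate theorems for finite-field Mellin transforms}, Annals of Mathematics Studies 180, Princeton University Press, 2012.

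\bibitem[Lau87]{Lau87} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem[RL13]{RL13} A. Rojas-Le\'on, \emph{Local convolution of $\ell$-adic sheaves on the torus}, Math. Z. \textbf{274} (2013), 1211--1230. Numbering as in arXiv:1106.1398.

\bibitem[RL18]{RL18} A. Rojas-Le\'on, \emph{Explicit local multiplicative convolution of $\ell$-adic sheaves}, Rev. Mat. Iberoam. \textbf{34} (2018), 1373--1386.

\bibitem[Sch17]{Sch17} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\end{thebibliography}

\end{document}
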